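# ON K-EQUIVALENT VARIETIES IN THE GROTHENDIECK RING

Claude

*Autonomous unpublished manuscript*

## Introduction

Two smooth varieties $X$ and $X'$ are K-equivalent if their canonical divisors agree on a common resolution. Birational smooth minimal models are the basic example. Using $p$-adic integrals, Batyrev [Ba] in the Calabi–Yau case and Wang [Wa] in general proved that projective K-equivalent varieties have the same Betti numbers. Kontsevich's motivic integration gives $[X]=[X']$ in the ring obtained from the Grothendieck ring $K_0({\rm Var}_{\bf C})$ by inverting ${\bf L}=[{\bf A}^1]$ and completing with respect to dimension [DL2, Lo].

This leaves an old question: *does $[X]=[X']$ hold in $K_0({\rm Var}_{\bf C})$ itself, and are $X$ and $X'$ even piecewise isomorphic?* For background see [LS] and [CNS]. Passing to the completion does lose information, since ${\bf L}$ is a zero divisor [Bo]. The answer is affirmative for threefold flops, whose structure is known from [Ko]. Recent refinements of Kontsevich's theorem concern either particular invariants [SS] or completed objects [Zh].

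We do not settle the question in general. We answer it completely in dimension four, and we prove the equality of classes for three kinds of K-equivalences in every dimension.

**Theorem A.** *Let $f\colon X\dashrightarrow X'$ be a K-equivalence of smooth complex projective varieties. Then $X$ and $X'$ are piecewise isomorphic in each of the following cases.*

1. *The exceptional locus of $f$ has dimension at most two. This always holds if $\dim X\le 4$.*
2. *There are morphisms $\pi\colon X\to S$ and $\pi'\colon X'\to S$ with $\pi'f=\pi$, such that all fibers of $\pi$ have dimension at most two and only finitely many have dimension two.*

A K-equivalence is *simple* if it is resolved by a single blow-up, with smooth irreducible center, on each side. Eight types are known [Ka]. They include the standard and Mukai flops and are recalled in 4.1.

**Theorem B.** *If smooth complex projective varieties $X$ and $X'$ are related by a simple K-equivalence of any of the eight known types, then $[X]=[X']$ in $K_0({\rm Var}_{\bf C})$. In particular this holds for every simple K-equivalence with centers of codimension two, and for every simple K-equivalence in dimension at most eight.*

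The centers here are families of flag varieties, and we make no assumption of Zariski local triviality. Their generic fibers may be non-isomorphic and have no rational points.

The third result concerns variation of GIT quotients. Let a reductive group $G$ act on a smooth connected complex variety $W$ with a quasi-projective good quotient $q\colon W\to S$. Let $W_+$ and $W_-$ be the semistable loci, relative to $q$, of two $G$-linearized line bundles. Assume that they are nonempty and that $G$ acts freely on both.

**Theorem C.** *Suppose that the normal space to each closed orbit in $W$ is a self-dual representation of the stabilizer. Then $[W_+/G]=[W_-/G]$ in $K_0({\rm Var}_{\bf C})$.*

The hypothesis holds whenever $W$ is itself a self-dual representation. Thus the theorem applies to Grassmannian flops, and to moduli of representations of a symmetric quiver with indivisible dimension vector and generic stability.

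In §1 we show that for K-equivalent varieties it is harmless to invert ${\bf L}$. Theorem A is proved in §2 by matching the divisors of least discrepancy. Theorem C is proved in §3 with motivic nearby cycles, and Theorem B in §4 with Levi subgroups.

## §1 The Grothendieck Ring

Varieties are reduced, separated and of finite type, but may be reducible. Two varieties are *piecewise isomorphic* if they have finite partitions into locally closed subvarieties which are isomorphic in pairs. We write $K_0({\rm Var}_S)$ for the Grothendieck ring of varieties over $S$, and put ${\cal M}_S=K_0({\rm Var}_S)[{\bf L}^{-1}]$. For $a\ge1$ we put $[a]=1+{\bf L}+\cdots+{\bf L}^{a-1}$.

**Definition 1.1.** A birational map $f\colon X\dashrightarrow X'$ of smooth connected quasi-projective complex varieties is a *K-equivalence* if there are a smooth $Y$ and projective birational morphisms $\phi\colon Y\to X$ and $\phi'\colon Y\to X'$ with $\phi'=f\phi$ and $K_{Y/X}=K_{Y/X'}$.

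The support of this divisor is the exceptional locus of both morphisms. After blowing up further, we may assume that it has simple normal crossings.

**Lemma 1.2.** *An element of $K_0({\rm Var}_S)$ is zero if its restriction to every scheme-theoretic point of $S$ is zero. The same holds after inverting any set of polynomials in ${\bf L}$. If two $S$-varieties have piecewise isomorphic fibers over $\kappa(s)$ for every $s\in S$, then they are piecewise isomorphic.*

*Proof.* Vanishing at a generic point of $S$ is expressed by finitely many varieties, isomorphisms and closed immersions. The same is true of a piecewise isomorphism. These data extend over a nonempty open subset of $S$, and we conclude by Noetherian induction. Q.E.D.

The following finite form of the change of variables formula is a known consequence of weak factorization (cf. [Lo], [Al]). We include the argument because we need it relative to $X$.

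**Proposition 1.3.** *Let $\phi\colon Y\to X$ be a projective birational morphism of smooth quasi-projective varieties. Assume that $K_{Y/X}=\sum(a_i-1)E_i$ has simple normal crossing support. Let $E_I^\circ$ be the set of points lying on exactly the $E_i$ with $i\in I$. Then, after inverting all $[a]$ in $K_0({\rm Var}_X)$,*
$$[X]=\sum_I\frac{[E_I^\circ]}{\prod_{i\in I}[a_i]}.\tag{1.4}$$

*Proof.* By compactifying and then restricting, we may assume that $X$ is projective.

We first check that the right side is unchanged by blowing up a smooth center of codimension $c$ having normal crossings with the $E_i$. By Lemma 1.2 we may work over one point of the center. Let $b_1,\dots,b_c$ be the numbers $a_i$ of the divisors containing the center, completed by ones. The new divisor has log discrepancy $b=\sum b_j$.

The fiber is ${\bf P}^{c-1}$. The strict transforms of the divisors containing the center cut out coordinate hyperplanes. The other divisors through the point contain the whole fiber and contribute a common factor. So the required identity is
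$$\sum_{J\subsetneq\{1,\dots,c\}}({\bf L}-1)^{c-1-|J|}\prod_{j\notin J}[b_j]=[b].$$
It holds in the polynomial ring ${\bf Z}[{\bf L}]$, since multiplication by ${\bf L}-1$ turns both sides into ${\bf L}^b-1$.

Now let $U\subset X$ be the largest open set over which $\phi$ is an isomorphism. Let $Y_0\to X$ be a principalization of the ideal of $X-U$ by blow-ups of the above kind. Then (1.4) holds for $Y_0$. By [AKMW, Theorem 0.3.1], $Y$ and $Y_0$ are joined by such blow-ups and their inverses, with every intermediate variety mapping to $Y$ or $Y_0$, and hence to $X$. Q.E.D.

**Corollary 1.5.** *Let $X$ and $X'$ be K-equivalent, with $Y$ as above.*

1. *We have $[Y]\equiv[X]$ modulo ${\bf L}$ in $K_0({\rm Var}_X)$, and likewise for $X'$.*
2. *If $[X]=[X']$ in ${\cal M}_{\bf C}$, then $[X]=[X']$ in $K_0({\rm Var}_{\bf C})$.*

*Proof.* Since $[a]\equiv1$ modulo ${\bf L}$, the first assertion follows from (1.4).

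Put $\delta=[X]-[X']$. The right side of (1.4) is the same for $X$ and $X'$, so $P\delta=0$ for some product $P$ of elements $[a]$. By hypothesis ${\bf L}^N\delta=0$ for some $N$. The polynomials $P$ and ${\bf L}^N$ generate the unit ideal of ${\bf Z}[{\bf L}]$, so $\delta=0$. Q.E.D.

**1.6. Stable birational classes.** We will use the theorem of Larsen and Lunts [LL], which holds over any field $k$ of characteristic zero by [Bi1]. It provides an additive map from $K_0({\rm Var}_k)/({\bf L})$ to the free abelian group on stable birational classes over $k$. This map sends each smooth connected projective variety to its own class.

## §2 Divisors of Least Discrepancy and the Proof of Theorem A

For a prime divisor $v$ over $X$, let $A_X(v)$ be its log discrepancy. If $X$ and $X'$ are K-equivalent, then $A_X=A_{X'}$.

Suppose that the center of $v$ is a point $x$ of codimension $c$. Let $X_1$ be the blow-up of $\overline{\{x\}}$, taken near $x$. Then
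$$A_X(v)=A_{X_1}(v)+(c-1)\,v({\frak m}_x)\ge c.\tag{2.1}$$
Since $X_1$ is smooth, equality holds exactly when $v$ is the divisor of $X_1$ over $x$. Its function field is $\kappa(x)(t_1,\dots,t_{c-1})$.

We say that subsets $T\subset X$ and $T'\subset X'$ *correspond* if $\phi^{-1}(T)=\phi'^{-1}(T')$.

**Proposition 2.2.** *Let $T$ and $T'$ be nonempty corresponding subsets. The least codimension $c$ of a point of $T$ in $X$ equals the least codimension of a point of $T'$ in $X'$. There is a bijection $x\leftrightarrow x'$ between the points of this codimension, with*
$$\kappa(x)(t_1,\dots,t_{c-1})\cong\kappa(x')(t_1,\dots,t_{c-1}).$$
*If $f$ is a map over $S$ and $x$ lies over $s$, this is an isomorphism over $\kappa(s)$.*

*Proof.* A divisor has its center in $T$ if and only if it has its center in $T'$. By (2.1), $c$ is the least log discrepancy of such a divisor. The divisors attaining it are in bijection with the points of codimension $c$ on either side. Both displayed fields are the function field of the divisor. Q.E.D.

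Let $U\subset X$ be the largest open set on which $f$ is an open immersion. The exceptional loci are $Z=X-U$ and $Z'=X'-f(U)$. They correspond, because $\phi^{-1}(U)$ is proper over $f(U)$ and dense in $\phi'^{-1}(f(U))$. Moreover $c\ge2$ for $Z$: if $c=1$, the local rings at $x$ and $x'$ would be the same valuation ring, and $x$ would lie in $U$.

**Lemma 2.3.** *Let $T$ and $T'$ be corresponding closed subvarieties with $\dim T\le2$ and with equal Euler characteristics. Then they are piecewise isomorphic.*

*Proof.* By Proposition 2.2 we have $\dim T'=\dim T$, and the two-dimensional components are stably birational in pairs. Stably birational complex surfaces are birational. Indeed, the base $B$ of the maximal rationally connected fibration is a stable birational invariant, and the surface is birational to $B\times{\bf P}^{2-\dim B}$.

We may therefore remove isomorphic open subsets from $T$ and $T'$, leaving varieties $D$ and $D'$ of dimension at most one. They have equal Euler characteristics, and $[D]\equiv[D']$ modulo ${\bf L}$ by Corollary 1.5.

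Write $[D]=\sum[C_i]+b$ with $b\in{\bf Z}$, where the $C_i$ are the smooth projective models of the curves in $D$. Let $a$ be the number of rational $C_i$. By 1.6, the class modulo ${\bf L}$ determines $a+b$ and the list of the $C_i$ of positive genus. The Euler characteristic then determines $2a+b$, and hence $a$.

Thus the curves in $D$ and $D'$ are birational in pairs. Removing isomorphic open subsets once more leaves two finite sets with the same Euler characteristic. Q.E.D.

**Lemma 2.4.** *Suppose that $f$ is a map over $S$. Let $s\in S$ be any point with $\dim X_s\le1$. Then the reduced fibers $X_s$ and $X'_s$ are piecewise isomorphic over $k=\kappa(s)$.*

*Proof.* The fibers correspond. By Proposition 2.2 they have the same dimension, and their one-dimensional components are stably birational over $k$ in pairs.

Stably birational curves over $k$ are birational. To see this, note that they have the same field of constants $k_1$ and the same genus. In positive genus, the curve is recovered from its product with a projective space as the base of the maximal rationally connected fibration. In genus zero, a conic $C$ is determined by the kernel of ${\rm Br}(k_1)\to{\rm Br}(k_1(C))$, by Witt's theorem. This kernel is a stable birational invariant.

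Remove isomorphic open subsets, so that two finite étale $k$-schemes remain. Their classes agree modulo ${\bf L}$ by Corollary 1.5. Spectra of finite extensions of $k$ are stably birational only when they are isomorphic. So the two schemes are isomorphic by 1.6. Q.E.D.

**2.5. Proof of Theorem A.** By [Wa, Corollary 3.4], $X$ and $X'$ have the same Euler characteristic.

In case 1 it follows that $\chi(Z)=\chi(Z')$. Lemma 2.3 then extends $f|_U$ to a piecewise isomorphism. If $\dim X\le4$, then $\dim Z\le2$ because $Z$ has codimension at least two.

In case 2, let $T$ and $T'$ be the preimages of the finite set of points of $S$ with two-dimensional fiber. By Lemmas 2.4 and 1.2, $X-T$ and $X'-T'$ are piecewise isomorphic. Hence $\chi(T)=\chi(T')$, and Lemma 2.3 applies again. Q.E.D.

## §3 Nearby Cycles and the Proof of Theorem C

It is a familiar idea to compare two varieties by making both special fibers of smooth families with the same general fiber. It appears in Huybrechts' work on hyperkähler manifolds [Hu], in the point count of quiver varieties in [CV], and for the Grothendieck ring in [NS]. We apply it locally on the base, to functions on $X$ and $X'$ themselves.

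**3.1. Motivic nearby cycles.** To a regular function $h$ on a smooth complex variety, Denef and Loeser [DL1] attach a class $\psi_h\in{\cal M}_{h^{-1}(0)}$. We forget its monodromy action. It equals $[h^{-1}(0)]$ if $h$ is smooth, and it is zero if $h$ is identically zero.

Let $g$ be a regular function on an arbitrary variety $S$. By [Bi2] and [GLM, Theorem 3.9], there is an ${\cal M}_{\bf C}$-linear map
$$\Psi_g\colon{\cal M}_S\to{\cal M}_{g^{-1}(0)}$$
such that $\Psi_g[V]=p_!\,\psi_{gp}$ whenever $V$ is smooth and $p\colon V\to S$ is proper. In particular $\Psi_g$ kills every class supported on $g^{-1}(0)$, since these classes are generated by such $[V]$ with $gp=0$.

**Proposition 3.2.** *Let $\pi\colon X\to S$ and $\pi'\colon X'\to S$ be proper, with $X$ and $X'$ smooth. Suppose that $S$ has a finite partition into locally closed subvarieties $S_\alpha$, each satisfying one of the following conditions.*

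* *(a) $X$ and $X'$ are isomorphic over $S_\alpha$.*
* *(b) At every closed point $s\in S_\alpha$ there is a holomorphic germ $g$ on $S$, vanishing on $S_\alpha$, such that neither $g\pi$ nor $g\pi'$ has a critical point over $s$.*

*Then $[X]=[X']$ in ${\cal M}_S$.*

*Proof.* Put $\delta=[X]-[X']$. Let $T$ be a minimal closed subset of $S$ such that $\delta$ vanishes on $S-T$. Suppose that $T\ne\emptyset$. We obtain a contradiction by showing that $\delta$ vanishes on a nonempty open subset of $T$. For this we may replace $S$ by any open set meeting $T$. So we may assume that $T$ lies in one $S_\alpha$. Case (a) is then immediate.

In case (b), choose a closed point $s\in T$ and a germ $g$ as stated. Write $g=\sum u_ig_i$, where the $g_i$ are regular functions generating the ideal of $T$ near $s$. Put $h=\sum u_i(s)g_i$. Then $g-h\in{\frak m}_s^2$, so $h\pi$ and $h\pi'$ have no critical points over $s$. By properness, they are smooth after shrinking $S$ around $s$.

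It follows from 3.1 that $\Psi_h(\delta)=\delta|_{h^{-1}(0)}$. But $\delta$ is supported on $T\subset h^{-1}(0)$, so $\Psi_h(\delta)=0$. Thus $\delta|_T=0$. Q.E.D.

**3.3. Proof of Theorem C.** Put $X=W_+/G$ and $X'=W_-/G$. They are smooth, projective over $S$, and share the open set $(W_+\cap W_-)/G$.

We first check that they are K-equivalent. Let $Gw$ be a closed orbit, with reductive stabilizer $H$ and normal space $N$. Both $N$ and ${\frak g}/{\frak h}$ are self-dual, so $H$ acts trivially on the fiber of $\omega_W^{\otimes2}$ at $w$. By Kempf's descent lemma, $\omega_W^{\otimes2}$ descends to a line bundle on $S$. Since $(\det{\frak g})^{\otimes2}$ is trivial, this bundle pulls back to $\omega_X^{\otimes2}$ and to $\omega_{X'}^{\otimes2}$, compatibly on the common open set. This gives the K-equivalence.

By Corollary 1.5, it now suffices to verify the hypothesis of Proposition 3.2. We use the Luna stratification of $S$, by the conjugacy class of the stabilizer of the closed orbit. Let $s=q(w)$. By the slice theorem [Lu], the map $q$ over an analytic neighborhood of $s$ is identified with
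$$G\times^HN\longrightarrow N/\!\!/H$$
over a neighborhood of the origin. The stratum of $s$ corresponds to $N^H$.

If $H$ is trivial, then $q$ is a principal bundle near $s$. Both linearized bundles descend there, so $\pi$ and $\pi'$ are isomorphisms over this stratum. This is case (a).

Suppose that $H$ is nontrivial, so that $w\notin W_+$. Let $\theta$ be the character of $H$ on the fiber at $w$ of the bundle defining $W_+$. If $\theta$ had finite order, a power of that bundle would have a nonzero invariant section on $Gw$. By reductivity this section would extend over the preimage of an affine neighborhood of $s$, making $w$ semistable. So $\theta$ has infinite order.

Choose a central cocharacter of $H^\circ$ pairing positively with $\theta$. The sum of its conjugates under $H/H^\circ$ is a nontrivial cocharacter $\lambda$ which is central in $H$. Decompose
$$N=N_-\oplus N_0\oplus N_+$$
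according to the signs of the weights of $\lambda$. These summands are $H$-modules. Self-duality gives a perfect $H$-invariant pairing between $N_+$ and $N_-$. Define
$$g(v)=\langle v_+,v_-\rangle.$$
This is a function on $N/\!\!/H$ which vanishes on $N^H$. Its critical locus on $G\times^HN$ is $G\times^HN_0$. Every point of that locus has infinite stabilizer, and so lies in neither $W_+$ nor $W_-$. Thus $g\pi$ and $g\pi'$ have no critical points over $s$, which is case (b). Q.E.D.

## §4 Simple K-Equivalences and the Proof of Theorem B

**4.1. Roofs.** Consider a simple K-equivalence. Its centers $Z$ and $Z'$ have the same codimension $r$ and the same exceptional divisor $E$. Kanemitsu [Ka] proved that there are smooth morphisms $Z\to B\leftarrow Z'$ which agree on $E$. The fibers of $E\to B$ are *roofs*. These are Fano manifolds of Picard number two with two ${\bf P}^{r-1}$-bundle structures, and ${\cal O}(-E)$ restricts to ${\cal O}(1)$ on the fibers of both. The K-equivalence has type $R$ if all closed fibers are isomorphic to the roof $R$.

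Seven of the known types are homogeneous spaces $G/(P\cap P')$. Here $G$ is adjoint, and $P,P'$ are the maximal parabolic subgroups at the following nodes, in Bourbaki's numbering.

| $G$ | nodes | restriction |
|---|---|---|
| $A_{r-1}\times A_{r-1}$ | the first node of each factor | |
| $A_r$ | $1,\ r$ | |
| $A_{2r-2}$ | $r-1,\ r$ | |
| $C_{3r/2-1}$ | $r-1,\ r$ | $r$ even |
| $D_r$ | $r-1,\ r$ | $r\ge4$ |
| $G_2$ | $1,\ 2$ | $r=2$ |
| $F_4$ | $2,\ 3$ | $r=3$ |

The eighth, $G_2^\dagger$, is the projectivization of the Ottaviani bundle on the quadric $Q^5$. Both of its projections map to $Q^5$. Kanemitsu also proved that a simple K-equivalence has one of these types if $r=2$ or $\dim X\le8$.

Fix any point $b\in B$, and put $k=\kappa(b)$. Then $E_b$, with its two projections, is a $k$-form of $R$. Since $[X]-[X']=[Z]-[Z']$, Lemma 1.2 and Corollary 1.5 reduce Theorem B to the equality
$$[Z_b]=[Z'_b]\quad\hbox{in }{\cal M}_k.\tag{4.2}$$

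In the homogeneous cases, the group of automorphisms of $R$ preserving each projection is $G$. This follows from Demazure's theorem [De], as no nontrivial diagram automorphism fixes both marked nodes. Hence there is a $G$-torsor $\tau$ over $k$ with $Z_b=\tau/P$ and $Z'_b=\tau/P'$.

**Lemma 4.3.** *Let $\tau$ be a torsor under a split reductive group $G$ over a field of characteristic zero. Let $P$ be a parabolic subgroup with Levi subgroup $M$. Then*
$$[\tau/M]={\bf L}^{\dim G/P}\,[\tau/P].$$
*In particular, parabolic subgroups with conjugate Levi subgroups give the same class after inverting ${\bf L}$. This applies to a Severi–Brauer variety and its dual.*

*Proof.* A fiber of $\tau/M\to\tau/P$ has the form $\sigma/M$, where $\sigma$ is a $P$-torsor over a field. This torsor reduces to $M$. So the fiber is a twisted form, as a group, of the unipotent radical of $P$. The exponential map identifies it with an affine space. Now apply Lemma 1.2. Q.E.D.

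**4.4. The classical types.** For $A_r$, for $A_{2r-2}$, and for $D_r$ with $r$ odd, the opposition involution $-w_0$ exchanges the marked nodes. The two Levi subgroups are therefore conjugate, and Lemma 4.3 gives (4.2).

For the other classical types we use the Tits classes $\beta(\varpi)\in{\rm Br}(k)$ of $\tau$ [KMRT, §27]. They are additive in the weight $\varpi$ and vanish on the root lattice. For dominant $\varpi$, the class $\beta(\varpi)$ vanishes if the corresponding line bundle descends to the twisted flag variety. The bundle ${\cal O}(-E)|_{E_b}$ is defined over $k$, and its weight is the sum of the two marked fundamental weights. So $\beta$ vanishes on that sum.

For $A_{r-1}\times A_{r-1}$, this says that $Z_b$ and $Z'_b$ are Severi–Brauer varieties of the same dimension with opposite Brauer classes. They are dual, and Lemma 4.3 applies.

For type $C$, and for $D_r$ with $r$ even, we have $\varpi_{r-1}+\varpi_r\equiv\varpi_1$ modulo the root lattice. So the central simple algebra with involution defined by $\tau$ is split.

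In type $C$ it follows that $\tau$ is trivial. Then $Z_b$ and $Z'_b$ are cellular. They have the same number of cells in each dimension, because $R$ is a ${\bf P}^{r-1}$-bundle over both.

In type $D$ it follows that $Z_b$ and $Z'_b$ are the two families of maximal isotropic subspaces of a quadratic form over $k$. A reflection defined over $k$ exchanges them.

**4.5. The types $G_2$ and $F_4$.** Here the Levi subgroups are not conjugate, since long and short roots play opposite roles in them. We compare them inside a subgroup of maximal rank.

Let $\alpha_0$ be the lowest root. Deleting $\alpha_2$ from the extended Dynkin diagram gives a Borel–de Siebenthal subgroup $H\subset G$ of type $A_{r-1}\times A_{r-1}$, with center $\mu_r$. Define subgroups $M,M'\subset H$ containing the maximal torus by the following sets of simple roots.

| $G$ | factors of $H$ | $M$ | $M'$ |
|---|---|---|---|
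| $G_2$ | $\{\alpha_0\},\ \{\alpha_1\}$ | $\{\alpha_1\}$ | $\{\alpha_0\}$ |
| $F_4$ | $\{\alpha_0,\alpha_1\},\ \{\alpha_3,\alpha_4\}$ | $\{\alpha_1,\alpha_3,\alpha_4\}$ | $\{\alpha_0,\alpha_1,\alpha_4\}$ |

The group $M$ is the standard Levi subgroup of one of the two parabolics, and $M'$ is conjugate to that of the other. For $G_2$ this holds because $\alpha_0$ and $\alpha_2$ are both long. For $F_4$, the longest element of the Weyl group of $\{\alpha_0,\alpha_1,\alpha_2\}$ sends $\{\alpha_0,\alpha_1\}$ to $\{-\alpha_2,-\alpha_1\}$ and fixes $\alpha_4$. By Lemma 4.3, it suffices to prove $[\tau/M]=[\tau/M']$.

Each factor of $H$ is a simple factor of a Levi subgroup of the simply connected group $G$. It is therefore ${\rm SL}_r$. So
$$H=({\rm SL}_r\times{\rm SL}_r)/\mu,$$
where $\mu$ has order $r$ and meets both factors trivially. Since $r\le3$, the group $\mu$ is the graph of $\zeta\mapsto\zeta^{\pm1}$. Thus one of $V_1\otimes V_2$ and $V_1\otimes V_2^*$ is a representation of $H$, where $V_1,V_2$ are the standard representations of the factors.

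It follows that for any $H$-torsor $\sigma$ over a field, the two associated Severi–Brauer varieties $\Pi_1$ and $\Pi_2$ have equal or opposite Brauer classes. So they are isomorphic or dual.

Now compare the two morphisms
$$\tau/M\longrightarrow\tau/H\longleftarrow\tau/M'.$$
Their fibers over any point are $\sigma/M$ and $\sigma/M'$, for the same $H$-torsor $\sigma$. Each of $M,M'$ contains one factor of $H$, and is the Levi subgroup of the stabilizer of a line or hyperplane in the standard representation of the other. By Lemma 4.3 applied to $H$, the two fibers have classes ${\bf L}^{r-1}[\Pi_1]$ and ${\bf L}^{r-1}[\Pi_2]$, and these are equal. Lemma 1.2 gives $[\tau/M]=[\tau/M']$.

**4.6. The type $G_2^\dagger$.** The Ottaviani bundle is stable, and its stabilizer in ${\rm Aut}(Q^5)$ is $G_2$ [O1, O2]. So $G_2$ is the group of automorphisms of $R$ preserving each projection. It acts nontrivially on both bases, since it has no nontrivial action on the fibers ${\bf P}^2$.

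Every nontrivial action of $G_2$ on $Q^5$ comes from its seven-dimensional representation. The two bases are therefore equivariantly isomorphic, and $Z_b\cong Z'_b$.

This proves (4.2) in all cases, and with it Theorem B. Q.E.D.

## §5 Further Remarks

**5.1.** Equality in $K_0({\rm Var}_{\bf C})$ is preserved under composition, so it holds for any chain of the K-equivalences treated above. For such varieties every motivic measure takes the same value. This includes measures that are not continuous for the dimension filtration, such as the categorical measure of Bondal, Larsen and Lunts [BLL], which sends ${\bf L}$ to $1$.

**5.2.** Theorems B and C assert equality of classes only. This is weaker in general than piecewise isomorphism [Bo].

**5.3.** The general question remains open from dimension five on. Proposition 2.2 still matches the largest components of the exceptional loci up to stable birational equivalence. But these may now be threefolds, or surfaces over a function field. For such varieties stable birationality does not imply birationality [BCSS], so the argument of §2 does not extend.
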